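\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\C{\mathbb C}
\newcommand\Om{\Omega}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\si{\sigma}
\newcommand\gl{\mathfrak{gl}}
\newcommand\FF{\mathcal F}
\newcommand\Aa{\mathcal A}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\cc{\mathbf c}
\newcommand\Ser{\mathsf S}
\newcommand\Par{\mathsf P}
\newcommand\Ord{\mathsf O}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Even}{Even}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
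\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Chord diagrams and Yangian-type algebras]{Chord diagrams and the RTT presentation\\ of Yangian-type algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olshanski's Yangian-type algebras $Y_{d,L}$, and the more general algebras $Y_d(\Omega)$ attached to an associative algebra $\Omega$, are subalgebras of limits $A_d(\Omega)$ of centralizers in $U(\mathfrak{gl}(N,\Omega))$. Quadratic-linear defining relations for $Y_{d,L}$ were known to exist, but could only be computed recursively.

We give a closed formula for the relations, for all $d$ and $\Omega$, as a sum over chord diagrams with coefficients $\pm1$. The same rule yields a complete multiplication table. The relations can be written as $T_2T_1=T_1T_2R$, where $R$ is a unitary solution of the Yang--Baxter equation acting on pairs of words; for $L\ge2$, no presentation with an $R$-matrix acting by multiplication on the $T$-matrices exists. We also show that $A_d(\Omega)$ is the smash product of $Y_d(\Omega)$ with a Hopf algebra $A_0(\Omega)$.
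\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}\label{sect1.1}

We begin by recalling the algebras under study. They were introduced by Olshanski \cite{Ols} and generalized by Olshanski and Safonkin \cite{OS}.

Let $\Om$ be an associative algebra over $\C$, of any dimension, with or without unit. The Lie algebra $\gl(N,\Om)$ is spanned by the elements $E_{ij}(x)=E_{ij}\otimes x$, where $x\in\Om$, and
\begin{equation}\label{eq1.A}
[E_{ij}(x),E_{kl}(y)]=\de_{kj}E_{il}(xy)-\de_{il}E_{kj}(yx).
\end{equation}
Put $U_N:=U(\gl(N,\Om))$. For $0\le d\le N$, let $A_d(\Om;N)\subset U_N$ be the algebra of invariants of the group $GL(N-d,\C)$, which acts by conjugation in the last $N-d$ coordinates. Projecting onto $U_{N-1}$ along the left ideal generated by all $E_{aN}(x)$, one obtains homomorphisms
$$
\pi_{N,N-1}:A_d(\Om;N)\to A_d(\Om;N-1),\qquad N>d.
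$$
The algebra $A_d(\Om)$ consists of the sequences $(a(N))_{N\ge d}$ of bounded degree that are consistent with these homomorphisms.

A \emph{word} $\x=(x_1,\dots,x_m)$ of length $\ell(\x)=m$ is a decomposable tensor in $\FF:=\bigoplus_{m\ge0}\Om^{\otimes m}$. We write $\x\y$ for the concatenation of words and $\varnothing$ for the empty word. All functions of words are extended linearly to $\FF$. Set
$$
e_{ij}(\x;N):=\sum_{a_1,\dots,a_{m-1}=1}^N E_{ia_1}(x_1)E_{a_1a_2}(x_2)\dots E_{a_{m-1}j}(x_m),
$$
with $e_{ij}(\varnothing;N):=\de_{ij}$, and $e(\x;N):=\sum_{i=1}^N e_{ii}(\x;N)$.

For $c\in\C$, let $C_c$ be the operator on $\FF$ that sums over all ways of replacing some commas of a word by the product in $\Om$, with a factor $c$ for each comma replaced. For instance, $C_c(x,y)=(x,y)+c\,(xy)$. Clearly $C_cC_{c'}=C_{c+c'}$. For nonempty $\x$ and $i,j\le d$, the sequences
\begin{equation}\label{eq1.B}
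t_{ij}(\x):=\big(e_{ij}(C_{-N}\x;N)\big)_N,\qquad t(\x):=\big(e(C_{-N}\x;N)\big)_N
\end{equation}
belong to $A_d(\Om)$; they are the generators of \cite{Ols}, \cite{OS} with parameter $s=0$. We agree that
\begin{equation}\label{eq1.C}
t_{ij}(\varnothing):=\de_{ij},\qquad t(\varnothing):=0.
\end{equation}
For $d\ge1$, the \emph{Yangian-type algebra} $Y_d(\Om)\subset A_d(\Om)$ is generated by the $t_{ij}(\x)$.

If $\Om=\C$, then $Y_d(\Om)$ is the Yangian of $\gl(d,\C)$, with the standard generators $t^{(m)}_{ij}=t_{ij}(1,\dots,1)$, and $A_d(\C)\simeq Y_d(\C)\otimes A_0(\C)$ as algebras \cite[ch.~8]{M}. If $\Om=\C^L$, one gets the algebras $Y_{d,L}\subset A_{d,L}$ of \cite{Ols}. The two main theorems of that paper assert that $A_{d,L}$ is the tensor product of $A_{0,L}$ and $Y_{d,L}$ as a vector space, and that $Y_{d,L}$ can be defined by some quadratic-linear commutation relations. The splitting and a Poincar\'e--Birkhoff--Witt (PBW) theorem for general $\Om$ were announced in \cite{OS}.

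For $L\ge2$, these results leave three gaps. The relations are the output of a recursion, and finding a closed formula or a combinatorial rule for them is posed as an open problem in \cite[\S8.1]{Ols}. No analog of the RTT presentation was found. And the way the two tensor factors multiply was described only at the level of Poisson brackets. We fill all three gaps, for arbitrary $\Om$.

\subsection{Main results}\label{sect1.2}

Given words $\x=(x_1,\dots,x_m)$ and $\y=(y_1,\dots,y_n)$, write the line
$$
[y_1][y_2]\dots[y_n]\ \big|\ [x_1][x_2]\dots[x_m].
$$
A \emph{chord diagram} $D$ is a set of disjoint pairs of brackets, called chords. Each chord consists of one opening and one closing bracket, in either order.

A \emph{reader} moves to the right and copies the symbols it passes. On reaching an end of a chord, it jumps to the other end and continues from there, copying neither of the two brackets. It stops at the bar or at the end of the line. The first reader starts at the beginning of $\x$. After it has stopped, the second reader starts at the beginning of $\y$. We call $D$ \emph{admissible} if
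\begin{center}
\emph{every chord is used, and the first jump along it goes from right to left.}
\end{center}
Each reader produces a sequence of bracketed groups of letters. Multiplying the letters of each group in $\Om$, we get a word $\x_D$ from the first reader and a word $\y_D$ from the second. Let $\sgn D:=(-1)^r$, where $r$ is the number of chords whose left end is an opening bracket. Denote by $\Even(\x,\y)$ and $\Odd(\x,\y)$ the sets of admissible diagrams with an even and an odd number of chords.

\begin{theorem}[Explicit presentation]\label{thm1.A}
Let $d\ge1$. The algebra $Y_d(\Om)$ is generated by the elements $t_{ij}(\x)$, linear in $\x$ and with $t_{ij}(\varnothing)=\de_{ij}$, subject to the defining relations
\begin{multline}\label{eq1.D}
t_{kl}(\y)\,t_{ij}(\x)=\sum_{D\in\Even(\x,\y)}\sgn D\cdot t_{ij}(\x_D)\,t_{kl}(\y_D)\\
+\sum_{D\in\Odd(\x,\y)}\sgn D\cdot t_{il}(\x_D)\,t_{kj}(\y_D).
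\end{multline}
\end{theorem}

The empty diagram contributes $t_{ij}(\x)t_{kl}(\y)$, and each chord lowers the total length by one. So \eqref{eq1.D} is a formula for the commutator.

\begin{example}
For $\y=(y_1,y_2)$ and $\x=(x)$ there are six nonempty admissible diagrams, and
\begin{align*}
[t_{kl}(y_1,y_2),t_{ij}(x)]={}&\de_{il}\,t_{kj}(y_1,y_2x)-\de_{kj}\,t_{il}(xy_1,y_2)\\
&+t_{il}(y_2)\,t_{kj}(y_1x)-t_{il}(xy_2)\,t_{kj}(y_1)\\
&+\de_{kl}\,t_{ij}(xy_2y_1)-\de_{kl}\,t_{ij}(y_2y_1x).
\end{align*}
In the diagram for the last term, one chord joins the closing bracket of $y_1$ to the opening bracket of $x$, and the other joins the opening bracket of $y_1$ to the closing bracket of $y_2$. The first reader copies $[y_2y_1x]$, and the second copies nothing.
\end{example}

The relations can be packed into one equation. Define operators $R^0,R^1$ on $\FF\otimes\FF$ by
\begin{align*}
R^0(\x\otimes\y)&:=\sum_{D\in\Even(\x,\y)}\sgn D\cdot\x_D\otimes\y_D,\\
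R^1(\x\otimes\y)&:=\sum_{D\in\Odd(\x,\y)}\sgn D\cdot\x_D\otimes\y_D.
\end{align*}
Let $v_1,\dots,v_d$ be the standard basis of $\C^d$, let $P$ be the flip of $\C^d\otimes\C^d$, and put $W:=\FF\otimes\C^d$. Then
$$
R:=R^0\otimes1+R^1\otimes P
$$
is an operator on $W\otimes W$. We view the generators as the entries of a rectangular matrix
$$
T:W\to\C^d\otimes Y_d(\Om),\qquad \x\otimes v_j\mapsto\sum_i v_i\otimes t_{ij}(\x).
$$
As usual, subscripts indicate tensor factors, and the entries of $T_1T_2$ and $T_2T_1$ are multiplied in the order written.

If $\Om$ has a finite basis $z_1,\dots,z_L$, one can also form, as in \cite{Ols}, the $d\times d$ matrix $T(u)$ with entries $\sum t_{ij}(z_{\al_1},\dots,z_{\al_m})u_{\al_1}^{-1}\dots u_{\al_m}^{-1}$, where $u_1,\dots,u_L$ are free variables. Let $u'_1,\dots,u'_L$ be a second family of free variables, commuting with the first. By a \emph{multiplicative RTT relation} we mean an equation
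\begin{equation}\label{eq1.E}
S\,T_1(u)\,T_2(u')=T_2(u')\,T_1(u)\,S,
\end{equation}
where $S$ is a formal series in the inverses of all the variables, with coefficients in $\End(\C^d\otimes\C^d)$. After clearing denominators, the relation with the Yang matrix has this form.

\begin{theorem}[RTT presentation]\label{thm1.B}
{\rm(i)} The algebra $Y_d(\Om)$ is defined by the normalization $t_{ij}(\varnothing)=\de_{ij}$ and the relation $T_2T_1=T_1T_2R$. The operator $R$ satisfies
$$
R_{12}R_{21}=1,\qquad R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
$$

{\rm(ii)} Let $\dim\Om<\infty$. Then $Y_d(\Om)$ can be defined by a family of multiplicative RTT relations if and only if $\Om\simeq\C$ or the product in $\Om$ is zero. In particular, this is impossible for $Y_{d,L}$ with $L\ge2$.
\end{theorem}

Our third theorem turns the splitting of $A_d(\Om)$ into an isomorphism of algebras. Recall that if a Hopf algebra $H$ acts on a module algebra $Y$, then the smash product $Y\#H$ is the space $Y\otimes H$ with the multiplication determined by $hy=\sum(h_{(1)}\rhd y)h_{(2)}$.

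\begin{theorem}[Structure of $A_d(\Om)$]\label{thm1.C}
{\rm(i)} $A_0(\Om)$ has a Hopf algebra structure such that, for each $d\ge1$, the formula
\begin{equation}\label{eq1.F}
t(\y)\rhd t_{ij}(\x)=\sum_{D\in\Odd(\x,\y)}\sgn D\cdot t_{ij}(\x_D\y_D)
\end{equation}
makes $Y_d(\Om)$ a module algebra, and multiplication is an algebra isomorphism
$$
Y_d(\Om)\,\#\,A_0(\Om)\to A_d(\Om).
$$

{\rm(ii)} If $A_0(\Om)$ is noncommutative, as it is for $\Om=\C^L$ with $L\ge2$, then $Y_d(\Om)$ and its centralizer do not generate $A_d(\Om)$. Thus no choice of a complement turns the smash product into a tensor product.
\end{theorem}

\subsection{Some details and comments}

\subsubsection{Further results}
The chord rule gives more than the commutators. Theorem \ref{thm3.A} is an explicit presentation of the whole algebra $A_d(\Om)$. Theorem \ref{thm5.A} provides a basis of $Y_d(\Om)$ together with a closed formula for the product of any two basis elements. Theorem \ref{thm7.A} describes the target of the Harish-Chandra homomorphism, whose structure was asked about in \cite[\S8.2]{Ols}.

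\subsubsection{The case $\Om=\C^L$}
Here the letters may be taken to be the minimal idempotents, and only diagrams whose chords join brackets of equal letters contribute. For example, if $\al\ne\be$ are two such letters, then
\begin{multline*}
[t_{kl}(\al,\be,\al),t_{ij}(\be)]=t_{il}(\al)\,t_{kj}(\al,\be)-t_{il}(\be,\al)\,t_{kj}(\al)\\
+\de_{kl}\big(t_{ij}(\be,\al)-t_{ij}(\al,\be)\big).
\end{multline*}
So $R^0\ne1$ for $L\ge2$, while $R^0=1$ for the Yangian (Remark \ref{rem4.B}). For a particular $\Om$, terms of \eqref{eq1.D} may cancel. For generic letters they do not (Remark \ref{rem4.A}).

\subsubsection{Double Poisson brackets}
The diagrams with one chord give
\begin{multline*}
\sum_{r,s}\Big((x_1,\dots,x_{r-1},y_{s+1},\dots,y_n)\otimes(y_1,\dots,y_{s-1},y_sx_r,x_{r+1},\dots,x_m)\\
-(x_1,\dots,x_{r-1},x_ry_s,y_{s+1},\dots,y_n)\otimes(y_1,\dots,y_{s-1},x_{r+1},\dots,x_m)\Big).
\end{multline*}
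This is the linear double Poisson bracket of $\y$ and $\x$ (\cite{vdB}, \cite{PW}, \cite{OS}). Schedler \cite{Sch2} interpreted double brackets as solutions of the associative Yang--Baxter equation; $R$ is a quantization of this solution. A general notion of quantization for double brackets, on an algebra that also contains the traces, is developed by Safonkin \cite{Saf}.

\subsubsection{Origin of the methods}
Products of Weyl algebra generators arranged along paths and ordered by heights are the basic objects of Schedler's quantization of necklace Lie algebras \cite{Sch}. The idea of resolving a diagram while travelling along it, and selecting states by a first-passage condition, comes from the state models of Jaeger \cite{J} and Kauffman \cite{K} for the HOMFLY polynomial.

Our coproduct on $A_0(\Om)$ is modelled on those of Turaev \cite{Tu} and Schedler \cite{Sch}, which are compared in \cite{KT}. G\'omez Garc\'ia \cite{GG} obtained Turaev's coproduct from parabolic restriction, and we use parabolic restriction as well. In view of these works, a Hopf structure on $A_{0,L}$ is to be expected; the point of Theorem \ref{thm1.C} is that $Y_d(\Om)$ is the algebra of coinvariants of a coaction.

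\subsection{Organization of the paper}

Section \ref{sect2} proves a straightening formula, on which Theorems \ref{thm1.A} and \ref{thm1.B} rest. Section \ref{sect3} transfers it to the limit algebras and proves Theorem \ref{thm1.A}. Theorem \ref{thm1.B} is proved in Section \ref{sect4}, the multiplication table is in Section \ref{sect5}, and Theorem \ref{thm1.C} is proved in Section \ref{sect6}. Section \ref{sect7} treats the Harish-Chandra homomorphism, and Section \ref{sect8} lists what remains open.

We do not rely on the results announced in \cite{OS}. Apart from the setup of section \ref{sect1.1} and standard facts, the proofs use only the invariant theory recalled in Proposition \ref{prop3.A}.

\section{The straightening formula}\label{sect2}

\subsection{Admissible diagrams}

We need the rule of section \ref{sect1.2} for any number of words. A \emph{system} is a list $\cc$ of triples $(i_a,j_a;\x^a)$, $a=1,\dots,k$, where $i_a,j_a$ are indices and $\x^a$ is a word, possibly empty. We draw $\x^a$ as a \emph{strand} $[x^a_1][x^a_2]\dots$ and give its $r$th bracket the label $(a,r)$. The brackets cut each strand into \emph{arcs}. An arc either carries a letter or is a \emph{gap}. The initial and final arcs are gaps, and an empty strand is a single gap.

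A \emph{height order} is a total order on the brackets that increases along every strand. Two examples are the \emph{serial} order $\Ser$, which compares the labels $(a,r)$ first by $a$ and then by $r$, and the \emph{parallel} order $\Par$, which compares them first by $r$ and then by $a$.

Let $D$ be a chord diagram on the brackets of $\cc$, with $|D|$ chords. Brackets that belong to no chord are called \emph{free}. Consider an arc whose right end is a bracket $b$. If $b$ is free, the \emph{successor} of the arc is the arc following $b$. If $\{b,b'\}$ is a chord, the successor is the arc following $b'$, and we speak of a \emph{jump} from $b$ to $b'$.

The successor map is a bijection from the non-final arcs to the non-initial arcs. Hence the arcs split into $k$ \emph{paths} and possibly some \emph{cycles}. The $a$th path runs from the initial arc of strand $a$ to the final arc of some strand $\si_D(a)$, and $\si_D$ is a permutation.

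A jump leads from a gap to a gap or from a letter to a letter. So the letters and free brackets on the $a$th path form a sequence of bracketed groups. Multiplying within the groups, we get a word $\x^a_D$. Let $\cc_D$ be the system of the triples $(i_a,j_{\si_D(a)};\x^a_D)$.

Now let $\Ord$ be $\Ser$ or $\Par$. Assign the time $(a,r)$ to the $r$th free bracket on path $a$, and to every jump on path $a$ that is preceded by exactly $r-1$ free brackets. Order these events by comparing their times as in $\Ord$, and events with equal times by their position on the path. We call this the \emph{schedule} $\Ord$. Under $\Ser$ the paths are run one after another. Under $\Par$ they take turns, each turn ending at a free bracket.

\begin{definition}
Let $<$ be a height order. Each chord gives a \emph{downward} jump, from its higher end to its lower end, and an \emph{upward} jump. The set $\Adm(\cc;<,\Ord)$ of \emph{admissible} diagrams is defined by the following condition: for every chord, the downward jump lies on a path, and the upward jump does not occur before it in the schedule $\Ord$. We set $\sgn D:=(-1)^r$, where $r$ is the number of chords whose lower end is an opening bracket.
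\end{definition}

The diagrams of section \ref{sect1.2} correspond to the system $((i,j;\x),(k,l;\y))$, the schedule $\Ser$, and the height order in which the second strand lies entirely below the first.

\begin{lemma}\label{lemma2.A}
An admissible diagram $D$ has no cycles. The parity of $\si_D$ equals that of $|D|$, and the total length of $\cc_D$ is that of $\cc$ minus $|D|$.
\end{lemma}

\begin{proof}
When we pass from an arc to a non-final successor without a downward jump, the right end of the arc becomes higher. So a cycle would contain a downward jump. But all downward jumps lie on paths.

Extend the successor map to a permutation of all arcs by sending the final arc of each strand to the initial arc of that strand. For the empty diagram this permutation has $k$ cycles. Each chord multiplies it by a transposition. For $D$ it has as many cycles as $\si_D$. This gives the parity claim. The last claim follows by counting free brackets.
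\end{proof}

\subsection{Straightening in the Weyl algebra}

In this subsection the letters are complex $K\times K$ matrices. Consider the Weyl algebra with generators $\xi_{ip}$ and $\eta_{pi}=\partial/\partial\xi_{ip}$, where $1\le i\le N$ and $1\le p\le K$. The assignment
\begin{equation}\label{eq2.A}
E_{ij}(x)\mapsto\sum_{p,q}\xi_{ip}\,x_{pq}\,\eta_{qj}
\end{equation}
respects the relations \eqref{eq1.A}.

To a system $\cc$ with indices at most $N$ and a height order $<$ we attach an element $Z(\cc,<)$ of the Weyl algebra, as follows. Give each gap an index in $\{1,\dots,N\}$, the initial and final gaps of strand $a$ receiving $i_a$ and $j_a$; an empty strand just contributes the factor $\de_{i_aj_a}$. Give each letter $x$ a left index $p$, a right index $q$, and the weight $x_{pq}$. An opening bracket $b$ between the indices $i$ and $p$ stands for $Z_b:=\xi_{ip}$. A closing bracket $b$ between the indices $q$ and $j$ stands for $Z_b:=\eta_{qj}$. Multiply the weights and the $Z_b$, the latter in increasing order of height, and sum over all choices of indices.

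In particular, $Z(\cc,\Ser)$ is the image under \eqref{eq2.A} of
$$
e_{\cc}(N):=e_{i_1j_1}(\x^1;N)\dots e_{i_kj_k}(\x^k;N).
$$

\begin{lemma}[Straightening Lemma]\label{lemma2.B}
For every height order $<$ and for $\Ord\in\{\Ser,\Par\}$,
$$
Z(\cc,<)=\sum_{D\in\Adm(\cc;<,\Ord)}\sgn D\cdot Z(\cc_D,\Ord).
$$
\end{lemma}

\begin{proof}
(1) Fix the values of all indices. For a set $B$ of brackets, let $Z_B$ be the product of the $Z_b$, $b\in B$, in increasing order. All commutators $[Z_{b'},Z_b]$ are scalars, so for any $b\in B$,
\begin{equation}\label{eq2.B}
Z_B=Z_b\,Z_{B\setminus\{b\}}+\sum_{b'\in B,\ b'<b}[Z_{b'},Z_b]\,Z_{B\setminus\{b,b'\}}.
\end{equation}
The commutator vanishes if $b$ and $b'$ are of the same kind. Otherwise it is $\pm$ a product of two Kronecker deltas, which equate the index to the left of either bracket with the index to the right of the other. The sign is minus exactly when $b'$ is an opening bracket.

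(2) We expand the product of all $Z_b$ by a branching procedure. A stage of the procedure consists of a set of chords, a list of brackets declared free, and the set $B$ of the remaining, \emph{undecided} brackets. Its value is the product of the commutators of the chords, of the $Z_b$ from the list in the order of the list, and of $Z_B$. At the start all brackets are undecided.

Run the paths according to the schedule $\Ord$, jumping along the chords already drawn, until the current path arrives at an undecided bracket $b$. Then apply \eqref{eq2.B}. For the first term, append $b$ to the list of free brackets and pass it. For the term indexed by a bracket $b'$ of the opposite kind, draw the chord $\{b,b'\}$ and jump to $b'$. Continue in each branch until all paths have ended. No arc is visited twice, because the successor map is injective. So the procedure terminates, and the sum of the values is preserved at every step.

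(3) At the end of a branch we have a diagram $D$ in which each chord was first crossed downward. Thus $D$ is admissible. By Lemma \ref{lemma2.A} it has no cycles, so the paths have arrived at every bracket, and $B$ is empty.

Conversely, let $D$ be admissible, and suppose that the choices made so far agree with $D$. When an undecided bracket $b$ is reached, either $b$ is free in $D$, or its chord is about to be crossed for the first time. In the second case the other end of the chord is undecided and lower than $b$. In both cases exactly one choice agrees with $D$. Hence the branches are in bijection with $\Adm(\cc;<,\Ord)$.

(4) Finally, multiply the value of the branch $D$ by the weights and sum over the indices. The signs of the commutators give $\sgn D$. The Kronecker deltas glue the indices along the paths, so that the letters in one group are multiplied as matrices. The list of free brackets is the list of brackets of $\cc_D$ in the order $\Ord$. The result is $\sgn D\cdot Z(\cc_D,\Ord)$.
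\end{proof}

\subsection{Return to the enveloping algebras}

\begin{lemma}\label{lemma2.C}
Fix $N$. Let $F$ be a linear combination of products of symbols $E_{ab}(w)$, where the $w$ are nonempty monomials in noncommuting variables $z_1,\dots,z_n$, and each variable occurs exactly once in each product. Suppose that the image of $F$ under \eqref{eq2.A} vanishes whenever matrices of any size $K$ are substituted for the variables. Then $F=0$ in $U(\gl(N,\Om))$ for every $\Om$ and all $z_1,\dots,z_n\in\Om$.
\end{lemma}

\begin{proof}
It suffices to treat the free nonunital algebra $\Om$ on $z_1,\dots,z_n$. Then $U_N$ is graded by the total degree in the variables, and its component of degree $n$ does not change if we factor $\Om$ by the monomials of degree greater than $n$. The quotient is finite-dimensional, so it embeds in some $\Mat(K_0,\C)$. We may therefore assume that $\Om=\Mat(K_0,\C)$, so that $U_N=U(\gl(NK_0,\C))$.

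Substitute $x\otimes1$ for $x$, where $1$ is the identity matrix of size $NK_0$. Then \eqref{eq2.A} becomes the realization of $U(\gl(NK_0,\C))$ by invariant differential operators on square matrices of size $NK_0$, which is faithful.
\end{proof}

\begin{corollary}\label{cor2.A}
For every $\Om$ and all $i,j,k,l\le N$, the relation \eqref{eq1.D} holds in $U_N$ with each $t_{ab}(\,\cdot\,)$ replaced by $e_{ab}(\,\cdot\,;N)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lemma2.B} to $\cc=((i,j;\x),(k,l;\y))$, with the second strand below the first and $\Ord=\Ser$. By Lemma \ref{lemma2.A}, the indices $j$ and $l$ are interchanged in $\cc_D$ exactly when $|D|$ is odd. Now use Lemma \ref{lemma2.C}.
\end{proof}

This is an explicit form of the Stability Lemma of \cite[\S7.1]{Ols}.

\section{Presentations of $A_d(\Om)$ and $Y_d(\Om)$}\label{sect3}

The results of section \ref{sect3.1} are due to Olshanski \cite{Ols} for $\Om=\C^L$, and they are contained in essence in the announcement \cite{OS} for general $\Om$. We include short proofs.

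\subsection{A basis of $A_d(\Om)$}\label{sect3.1}

Fix a basis of $\Om$. A \emph{basic word} is a nonempty word whose letters belong to this basis. Choose one basic word in each class modulo cyclic rotation. Let $\Gamma_d$ be the set consisting of the chosen words and of all triples $(i,j;\x)$ with $i,j\le d$ and $\x$ basic. We write $e_\ga(N)$ and $t_\ga$ for the elements labelled by $\ga\in\Gamma_d$, and $p_\ga(N)\in S(\gl(N,\Om))$ for the top degree term of $e_\ga(N)$. Its degree is the length of the word. Ordered monomials are taken with respect to an arbitrary total order on $\Gamma_d$.

\begin{proposition}[{\cite[\S\S4.1--4.2]{Ols}}]\label{prop3.A}
{\rm(i)} For $N>d$, the elements $p_\ga(N)$ generate the algebra of $GL(N-d,\C)$-invariants in $S(\gl(N,\Om))$.

{\rm(ii)} For each $n$ there is $N_0$ such that, for $N\ge N_0$, the monomials of degree at most $n$ in the $p_\ga(N)$ are linearly independent.
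\end{proposition}

In \cite{Ols} this is stated for $\Om=\C^L$, but the product of $\Om$ plays no role here. Moreover, the symmetric algebra is graded by the multiplicities of the basis elements of $\Om$, and a monomial of degree at most $n$ involves at most $n$ of them. So the statement holds in any dimension.

\begin{lemma}\label{lemma3.A}
The sequences \eqref{eq1.B} belong to $A_d(\Om)$, and the ordered monomials in the $t_\ga$ form a basis of $A_d(\Om)$. Any finitely many of them have linearly independent $N$th components for large $N$.
\end{lemma}

\begin{proof}
(1) Let $I\subset U_N$ be the left ideal generated by the $E_{aN}(x)$. Note that $IU_{N-1}\subset I$. For $a,b<N$, formula \eqref{eq1.A} gives, modulo $I$,
$$
E_{NN}(x)E_{Nb}(y)\equiv E_{Nb}(xy),\qquad E_{aN}(x)E_{Nb}(y)\equiv E_{ab}(xy).
$$
In each monomial of $e_{ij}(\x;N)$, where $i,j<N$, use these congruences to remove the summation indices equal to $N$, from right to left. Each removal replaces a comma by a product, so
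$$
e_{ij}(\x;N)\equiv e_{ij}(C_1\x;N-1)\pmod I.
$$
Also $e_{NN}(\x;N)\in I$ for nonempty $\x$. Since $C_1C_{-N}=C_{-(N-1)}$, the sequences \eqref{eq1.B} are consistent.

(2) The top degree term of $t_\ga(N)$ is $p_\ga(N)$. By Proposition \ref{prop3.A} and induction on the degree, for $N\ge N_0$ the ordered monomials of degree at most $n$ in the $t_\ga(N)$ form a basis of the elements of degree at most $n$ in $A_d(\Om;N)$. The projections $\pi_{N,N-1}$ match these bases. So the coordinates of a consistent sequence of degree at most $n$ do not depend on $N\ge N_0$.
\end{proof}

\subsection{Setting $N$ equal to zero}

Let $\Aa_d$ be the subalgebra of $\prod_{N\ge d}U_N$ generated by the central element $\nu:=(N)_N$ and by the sequences $e_{ij}(\x):=(e_{ij}(\x;N))_N$, $i,j\le d$, and $e(\x):=(e(\x;N))_N$. Here $U_0=\C$. Note that $e(\varnothing)=\nu$.

\begin{lemma}\label{lemma3.B}
We have $\Aa_d=\C[\nu]\otimes A_d(\Om)$. The homomorphism $\Aa_d\to A_d(\Om)$ given by $\nu\mapsto0$ sends $e_{ij}(\x)$ to $t_{ij}(\x)$ and $e(\x)$ to $t(\x)$.
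\end{lemma}

\begin{proof}
For nonempty $\x$ we have $t_{ij}(\x)=e_{ij}(C_{-\nu}\x)$ and $e_{ij}(\x)=t_{ij}(C_\nu\x)$, and likewise without indices. By Lemma \ref{lemma3.A}, the ordered monomials in the $t_\ga$ therefore span $\Aa_d$ over $\C[\nu]$. In a linear relation among them, each coefficient vanishes at all large $N$ and hence is zero. The last claim holds because $C_0$ is the identity.
\end{proof}

In particular, restricting sequences to $N\ge d$ embeds $\Aa_0$ in $\Aa_d$.

\subsection{The defining relations}

In the next theorem, the sums are over $D\in\Even(\x,\y)$ and $D\in\Odd(\x,\y)$.

\begin{theorem}\label{thm3.A}
For $d\ge0$, the algebra $A_d(\Om)$ is generated by the elements $t_{ij}(\x)$ and $t(\x)$, linear in $\x$ and normalized by \eqref{eq1.C}. Its defining relations are \eqref{eq1.D} and
\begin{align}
t(\y)\,t_{ij}(\x)&=\sum_{\Even}\sgn D\cdot t_{ij}(\x_D)\,t(\y_D)+\sum_{\Odd}\sgn D\cdot t_{ij}(\x_D\y_D),\label{eq3.A}\\
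t(\y)\,t(\x)&=\sum_{\Even}\sgn D\cdot t(\x_D)\,t(\y_D)+\sum_{\Odd}\sgn D\cdot t(\x_D\y_D),\label{eq3.B}\\
t(\y\x)&=\sum_{\Even}\sgn D\cdot t(\x_D\y_D)+\sum_{\Odd}\sgn D\cdot t(\x_D)\,t(\y_D).\label{eq3.C}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm1.A} and \ref{thm3.A}]
(1) We contract indices in the identity of Corollary \ref{cor2.A}, using
$$
\sum_{a=1}^N e_{ia}(\x;N)\,e_{aj}(\y;N)=e_{ij}(\x\y;N).
$$
Summing over $k=l$ gives \eqref{eq3.A} for the elements $e$. Summing in addition over $i=j$ gives \eqref{eq3.B}. Summing instead over $l=i$ and $k=j$ gives \eqref{eq3.C}. Thus all four relations hold in $\Aa_d$ with $e$ in place of $t$. By Lemma \ref{lemma3.B} they hold in $A_d(\Om)$ as stated.

(2) Filter the abstract algebra with these generators and relations by the total length of words. Nonempty diagrams give terms of lower degree. So, modulo lower terms, the generators commute and $t(\y\x)=t(\x\y)$. Hence the abstract algebra is spanned by the ordered monomials in the $t_\ga$. Their images in $A_d(\Om)$ form a basis by Lemma \ref{lemma3.A}. This proves Theorem \ref{thm3.A}.

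(3) In the same way, the abstract algebra defined by \eqref{eq1.D} alone is spanned by the ordered monomials in the $t_{ij}(\x)$ with $\x$ basic. It maps onto $Y_d(\Om)$, and the images of these monomials are linearly independent. This proves Theorem \ref{thm1.A}.
\end{proof}

The argument also recovers two facts from \cite{Ols}, \cite{OS} that we use below. The ordered monomials in the $t_{ij}(\x)$ with $\x$ basic form a basis of $Y_d(\Om)$, which we call the \emph{PBW basis}. And multiplication $Y_d(\Om)\otimes A_0(\Om)\to A_d(\Om)$ is bijective.

\section{The $R$-matrix}\label{sect4}

\subsection{The Yang--Baxter equation}

For a permutation $\si\in S_k$, let $P_\si$ be the corresponding operator on $(\C^d)^{\otimes k}$.

\begin{lemma}\label{lemma4.A}
Let $X=\sum_{\si\in S_k}X_\si\otimes P_\si$, where $X_\si\in\End(\FF^{\otimes k})$. If $T_1\dots T_kX=0$ for $d=k$, then all $X_\si$ vanish.
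\end{lemma}

\begin{proof}
For $\rho\in S_k$ define $m_\rho:\FF^{\otimes k}\to Y_k(\Om)$ by
$$
m_\rho(\x^1\otimes\dots\otimes\x^k):=t_{1\rho(1)}(\x^1)\dots t_{k\rho(k)}(\x^k).
$$
Order the generators first by their row index, and let each $\x^a$ be basic or empty. Then $m_{\id}$ gives pairwise distinct PBW monomials in diagonal generators. For $\rho\ne\id$, the map $m_\rho$ gives either $0$ or a PBW monomial containing an off-diagonal generator. So a relation $\sum_\rho m_\rho(f_\rho)=0$ implies $f_{\id}=0$.

Fix $\si$ and $f\in\FF^{\otimes k}$, and put $v:=v_1\otimes\dots\otimes v_k$. Apply $T_1\dots T_kX$ to $f\otimes P_\si^{-1}v$ and take the coefficient of $v$. This gives a relation as above with $f_{\id}=X_\si f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.B}\,{\rm(i)}]
The entries of the equation $T_2T_1=T_1T_2R_{12}$ are the relations \eqref{eq1.D}. Applying it twice, we get $T_1T_2=T_1T_2R_{12}R_{21}$. Reordering $T_3T_2T_1$ in the two possible ways, we get
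$$
T_1T_2T_3\,R_{12}R_{13}R_{23}=T_3T_2T_1=T_1T_2T_3\,R_{23}R_{13}R_{12}.
$$
The operators $R_{12}R_{21}-1$ and $R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}$ have the form $\sum X_\si\otimes P_\si$, with $X_\si$ independent of $d$. By Lemma \ref{lemma4.A} they vanish for all $d$.
\end{proof}

\begin{remark}\label{rem4.A}
By Lemma \ref{lemma4.A}, $R^0$ and $R^1$ are the only operators for which $T_2T_1=T_1T_2(R^0\otimes1+R^1\otimes P)$ holds for all $d$. Suppose that the letters of $\x$ and $\y$ are distinct generators of a free algebra $\Om$. Then the pair $(\x_D,\y_D)$ determines $D$, because the chords correspond to the adjacent pairs of variables inside the products. So there is no cancellation in $R^0$ or $R^1$, and a formula of the shape \eqref{eq1.D} valid for all $\Om$ and $d$ cannot have fewer terms.
\end{remark}

\begin{remark}\label{rem4.B}
For $\Om=\C$, the defining relations of the Yangian \cite[ch.~1]{M} can be written as
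$$
T_2(u')T_1(u)=T_1(u)T_2(u')+\frac{T_1(u)T_2(u')-T_1(u')T_2(u)}{u-u'}\,P.
$$
By the uniqueness just noted, $R^0=1$ and $R^1$ is the divided difference. Thus $R$ generalizes the Yang matrix, viewed as an operator on functions of the spectral parameters in the spirit of Shibukawa and Ueno \cite{SU}.
\end{remark}

\subsection{Multiplicative RTT relations}

\begin{proof}[Proof of Theorem \ref{thm1.B}\,{\rm(ii)}]
(1) For $\Om\simeq\C$ we have the usual presentation of the Yangian. If the product in $\Om$ is zero, only the empty diagram contributes to \eqref{eq1.D}, and we can take $S=1$.

(2) Suppose that a family of relations \eqref{eq1.E} defines $Y:=Y_d(\Om)$. Let $T'$ and $T''$ be the two copies of the matrix $T(u)$ over $Y\otimes Y$. Since $T''_1(u)$ commutes with $T'_2(u')$, and $T''_2(u')$ commutes with $T'_1(u)$, the product $T'T''$ satisfies every relation of the family. So there is a homomorphism $\phi:Y\to Y\otimes Y$ such that each $t_{ij}(x)$, $x\in\Om$, is primitive and
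$$
\phi(t_{ij}(x,y))=t_{ij}(x,y)\otimes1+1\otimes t_{ij}(x,y)+\sum_{a=1}^d t_{ia}(x)\otimes t_{aj}(y).
$$

(3) For $x,y,z\in\Om$, formula \eqref{eq1.D} gives
\begin{multline*}
[t_{11}(z),t_{11}(x,y)]=t_{11}(zx,y)-t_{11}(x,yz)\\
+t_{11}(x)t_{11}(zy)-t_{11}(xz)t_{11}(y),
\end{multline*}
and also
\begin{align*}
[t_{11}(z),t_{1a}(x)]&=t_{1a}(zx)-\de_{a1}t_{11}(xz),\\
[t_{11}(z),t_{a1}(y)]&=\de_{a1}t_{11}(zy)-t_{a1}(yz).
\end{align*}
Apply $\phi$ to the first identity and simplify with the other two. Everything cancels except
$$
t_{11}(zy)\otimes t_{11}(x)-t_{11}(y)\otimes t_{11}(xz)=0.
$$
Hence $zy\otimes x=y\otimes xz$ for all $x,y,z\in\Om$.

(4) Suppose that $x_0z_0\ne0$ for some $x_0,z_0$. The identity with $x=x_0$, $z=z_0$ shows that there is $c\ne0$ with $z_0y=cy$ for all $y$. With $z=z_0$ and arbitrary $x$, it then shows that $xz_0=cx$. So $\Om$ has a unit. Taking $x=y=1$, we get $z\otimes1=1\otimes z$ for all $z$, whence $\Om=\C1$.
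\end{proof}

\section{The multiplication table of $Y_d(\Om)$}\label{sect5}

Commutation relations determine products in the PBW basis only after iteration. We now give a basis in which the products have a closed form.

For a system $\cc$ with indices at most $d$, put
$$
t_{\cc}:=t_{i_1j_1}(\x^1)\dots t_{i_kj_k}(\x^k),\qquad
\tau_{\cc}:=\sum_{D\in\Adm(\cc;\Par,\Ser)}\sgn D\cdot t_{\cc_D}.
$$
For instance, if $\cc=((i,j;(x)),(k,l;(y)))$, then $\tau_{\cc}=t_{ij}(x)t_{kl}(y)-\de_{kj}t_{il}(xy)$.

Given two systems $\cc$ and $\cc'$, let $\cc\cc'$ be their concatenation as lists. Let $\prec$ be the height order on $\cc\cc'$ that is parallel on $\cc$, is parallel on $\cc'$, and puts all of $\cc$ below all of $\cc'$.

\begin{theorem}\label{thm5.A}
{\rm(i)} The element $\tau_{\cc}$ is multilinear in the letters and does not depend on the order of the triples in $\cc$. A triple $(i,j;\varnothing)$ can be removed at the cost of the factor $\de_{ij}$. The elements $\tau_{\cc}$, where $\cc$ ranges over the finite multisets of triples with basic words, form a basis of $Y_d(\Om)$.

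{\rm(ii)} For any systems $\cc$ and $\cc'$,
\begin{align*}
\tau_{\cc}\,\tau_{\cc'}&=\sum_{D\in\Adm(\cc\cc';\prec,\Par)}\sgn D\cdot\tau_{(\cc\cc')_D},\\
t_{\cc}&=\sum_{D\in\Adm(\cc;\Ser,\Par)}\sgn D\cdot\tau_{\cc_D}.
\end{align*}
\end{theorem}

\begin{proof}
Multilinearity is clear. By Lemmas \ref{lemma3.B} and \ref{lemma2.C}, it suffices to check the remaining identities in the Weyl algebra, with each $t_{\cc}$ replaced by $Z(\cc,\Ser)$. By Lemma \ref{lemma2.B}, $\tau_{\cc}$ is then replaced by $Z(\cc,\Par)$.

The brackets $(a,r)$ with a given $r$ are all opening or all closing, so their operators commute. Hence $Z(\cc,\Par)$ does not depend on the order of the strands. An empty strand contributes $\de_{ij}$ by definition. Next,
$$
Z(\cc,\Par)\,Z(\cc',\Par)=Z(\cc\cc',\prec),
$$
and both formulas in (ii) follow from Lemma \ref{lemma2.B} with $\Ord=\Par$.

Finally, $\tau_{\cc}-t_{\cc}$ has lower degree than $t_{\cc}$. So the $\tau_{\cc}$ are related to the PBW basis by a unitriangular transformation.
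\end{proof}

Thus $\cc\mapsto\tau_{\cc}$ identifies $Y_d(\Om)$ with the symmetric algebra of $\Mat(d,\C)\otimes\bigoplus_{m\ge1}\Om^{\otimes m}$, and (ii) is an explicit star product on it.

\section{The smash product decomposition}\label{sect6}

\subsection{Parabolic restriction}

For $N,M\ge0$, put $B':=\{1,\dots,N\}$ and $B'':=\{N+1,\dots,N+M\}$, and embed $U_N\otimes U_M$ in $U_{N+M}$ accordingly. Grade $U_{N+M}$ by giving $E_{ab}(x)$ degree $1$ if $a\in B''$ and $b\in B'$, degree $-1$ if $a\in B'$ and $b\in B''$, and degree $0$ otherwise. Let $U^0$ be the component of degree $0$, and let $J$ be the left ideal generated by the $E_{ab}(x)$ of degree $1$.

By the PBW theorem, $U^0=(U_N\otimes U_M)\oplus(U^0\cap J)$. The second summand is also the intersection of $U^0$ with the right ideal generated by the $E_{ab}(x)$ of degree $-1$, so it is a two-sided ideal of $U^0$. The projection
$$
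\hc_{N,M}:U^0\to U_N\otimes U_M
$$
is therefore a homomorphism. Note that $J$ is generated by the lower off-diagonal block, while $\pi_{N,N-1}$ kills the upper one.

We regard $\Aa_d\otimes\Aa_0$ as a subalgebra of $\prod_{N\ge d,\,M\ge0}U_N\otimes U_M$.

\begin{proposition}\label{prop6.A}
For $d\ge0$, the formula $(\Delta a)(N,M):=\hc_{N,M}(a(N+M))$ defines a homomorphism $\Delta:\Aa_d\to\Aa_d\otimes\Aa_0$. One has
$$
\Delta\nu=\nu\otimes1+1\otimes\nu,\qquad \Delta e_{ij}(\x)=e_{ij}(\x)\otimes1.
$$
The element $\Delta e(\x)$ lies in $\Aa_0\otimes\Aa_0$ and has total degree at most $\ell(\x)$, where $\deg\nu=0$.
\end{proposition}

\begin{proof}
(1) Since each $\hc_{N,M}$ is a homomorphism, it suffices to examine the generators. The formula for $\nu$ is evident.

Let $i,j\le d\le N$. A monomial of $e_{ij}(\x;N+M)$ that involves an index from $B''$ ends with $E_{ab}(x_r)\,w$, where $a\in B''$, $b\in B'$, and $w\in U_N$. Since $JU_N\subset J$, this monomial lies in $J$. The other monomials add up to $e_{ij}(\x;N)\otimes1$.

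(2) By a \emph{contraction} of length $n$ we mean a family, indexed by $(N,M)$, of elements
$$
\kappa=\sum_{a_1\in B_1,\dots,a_n\in B_n}E_{a_1a_{\si(1)}}(x_1)\dots E_{a_na_{\si(n)}}(x_n)\in U^0,
$$
where $\si\in S_n$ and each $B_r$ is one of the blocks $B',B''$. The element $e(\x;N+M)$ is a sum of contractions of length $\ell(\x)$. We show by induction on $n$ that $\hc(\kappa)$ lies in $\Aa_0\otimes\Aa_0$ and has degree at most $n$. The case $n=0$ is trivial.

Each summation index occurs once as a row index and once as a column index. Interchange two adjacent factors and apply \eqref{eq1.A}. Each Kronecker delta that appears either vanishes, or identifies two summation indices from the same block, or is $\de_{aa}$ for an index $a$ occurring nowhere else. In the last case it gives a factor $N$ or $M$. So the interchange alters $\kappa$ by a combination of contractions of length $n-1$, with coefficients polynomial in $N$ and $M$. By induction, we may reorder the factors of $\kappa$ at will.

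(3) Suppose that some cycle of $\si$ meets both blocks. Then one of the factors has its row index in $B''$ and its column index in $B'$. Moving it to the right end, we get an element of $J$, whose projection is $0$.

Otherwise, arrange the factors along the cycles of $\si$. We get a product of elements of the form $e(\y;N)\otimes1$ and $1\otimes e(\y;M)$, of total length $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1.C}\,(i)}

(1) The map $\Delta$ is coassociative. Indeed, the values of $(\Delta\otimes\id)\Delta a$ and $(\id\otimes\Delta)\Delta a$ at $(N,M,K)$ are both equal to the projection of $a(N+M+K)$ onto $U_N\otimes U_M\otimes U_K$ along the left ideal generated by the three lower off-diagonal blocks.

Define $\epsilon:\Aa_0\to\C$ by $\epsilon(a):=a(0)$. Since $\hc_{N,0}$ and $\hc_{0,N}$ are identity maps, $\epsilon$ is a counit. Thus $\Aa_0$ is a bialgebra and $\Aa_d$ is a right comodule algebra over it.

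(2) The element $\nu$ is primitive, so these structures descend to the quotients by $\nu$. By Lemma \ref{lemma3.B}, $H:=A_0(\Om)$ is a bialgebra, and we get a coaction
$$
\Delta:A_d(\Om)\to A_d(\Om)\otimes H
$$
that extends the coproduct of $H$. It satisfies $\Delta y=y\otimes1$ for $y\in Y:=Y_d(\Om)$. Also $\epsilon(t(\x))=0$ for all $\x$. The coproduct of $H$ respects the filtration, whose term of degree $0$ is $\C$. So $H$ is connected and has an antipode $\mathcal S$; see \cite[ch.~5]{Mo}.

(3) Under the identification $A_d(\Om)=Y\otimes H$, the coaction is $\id\otimes\Delta$. Applying $\epsilon$ to the middle factor, we see that $\Delta a=a\otimes1$ if and only if $a\in Y$.

Put $h\rhd a:=\sum h_{(1)}\,a\,\mathcal S(h_{(2)})$. This makes $A_d(\Om)$ an $H$-module algebra. For $y\in Y$,
$$
\Delta(h\rhd y)=\sum h_{(1)}\,y\,\mathcal S(h_{(4)})\otimes h_{(2)}\mathcal S(h_{(3)})=(h\rhd y)\otimes1.
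$$
So the action preserves $Y$. Since $hy=\sum(h_{(1)}\rhd y)h_{(2)}$, we obtain $A_d(\Om)=Y\#H$.

(4) The last identity shows that $h\rhd y=(\id\otimes\epsilon)(hy)$, where $hy$ is viewed in $Y\otimes H$. Applying $\id\otimes\epsilon$ to \eqref{eq3.A} gives \eqref{eq1.F}. \qed

\subsection{The centralizer of $Y_d(\Om)$}

\begin{proposition}\label{prop6.B}
Let $d\ge1$. If $g\in A_d(\Om)$ commutes with $Y_d(\Om)$, then $g$ is central in $A_d(\Om)$.
\end{proposition}

\begin{proof}
We may assume that $\Om\ne0$. Fix $N>d$. It suffices to show that the derivation $\partial:=[g(N),\,\cdot\,]$ of $A_d(\Om;N)$ is zero. It kills all $e_{ij}(\x;N)$ with $i,j\le d$.

(1) Suppose that $\partial\ne0$, and let $r$ be the least integer such that $\deg\partial a\le\deg a+r$ for all $a$. Then $\partial$ induces a nonzero derivation $\bar\partial$ of degree $r$ of $\gr A_d(\Om;N)$. This algebra is a domain. By Proposition \ref{prop3.A}\,(i), it is generated by the top degree terms $p_{ij}(\x)$ and $p(\x)$ of $e_{ij}(\x;N)$ and $e(\x;N)$. The derivation $\bar\partial$ kills all $p_{ij}(\x)$.

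(2) Let $X(x)$ be the $N\times N$ matrix with entries $E_{ab}(x)\in S(\gl(N,\Om))$, and fix $z\ne0$ in $\Om$. Let $G$ be the matrix formed by the first rows of $1,X(z),\dots,X(z)^{N-1}$, and let $G'$ be the matrix formed by their first columns. Both have nonzero determinant, as one sees by specializing $X(z)$ to a cyclic permutation matrix. The entries of
$$
Q(\x):=G\,X(x_1)\dots X(x_m)\,G'
$$
have the form $p_{11}(\y)$, and $p(\x)=\tr\big(Q(\x)Q(\varnothing)^{-1}\big)$.

Hence both $\det Q(\varnothing)$ and $\det Q(\varnothing)\cdot p(\x)$ are polynomials in the $p_{11}(\y)$. It follows that $\bar\partial p(\x)=0$. So $\bar\partial=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.C}\,{\rm(ii)}]
Let $\chi$ be the character of $A_d(\Om)$ that sends $a$ to the constant term of $a(d)\in U_d$. It restricts to $\epsilon$ on $A_0(\Om)$. The homomorphism $(\chi\otimes\id)\Delta:A_d(\Om)\to A_0(\Om)$ is the identity on $A_0(\Om)$ and maps $Y_d(\Om)$ to the scalars. If $Y_d(\Om)$ and its centralizer generate $A_d(\Om)$, then $A_0(\Om)$ is the image of that centralizer, which is commutative by Proposition \ref{prop6.B}.

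The noncommutativity of $A_{0,L}$ for $L\ge2$ is noted in \cite{Ols}. For instance, for distinct minimal idempotents $\al,\be$, the top degree term of $[t(\al,\al,\be),t(\al,\al,\be,\be)]$ is
$$
\pm\big(p(\al,\al,\be,\al,\be,\be)-p(\al,\al,\be,\be,\al,\be)\big)\ne0.\qedhere
$$
\end{proof}

\section{The Harish-Chandra homomorphism}\label{sect7}

We use the notation of \cite[\S8.2]{Ols}. Let $Y^0\subset Y_d(\Om)$ be the span of the monomials whose row indices and column indices form the same multiset. Let $J^+$ be the left ideal generated by the $t_{ij}(\x)$ with $i<j$, and let $J^-$ be the right ideal generated by those with $i>j$. The Harish-Chandra homomorphism is the map
$$
Y^0\to\overline{Y^0}:=Y^0/(Y^0\cap J^+).
$$
Denote the image of $t_{ii}(\x)$ by $\bar t_i(\x)$.

\begin{theorem}\label{thm7.A}
The algebra $\overline{Y^0}$ is generated by the elements $\bar t_1(\x),\dots,\bar t_d(\x)$, linear in $\x$ and with $\bar t_i(\varnothing)=1$, subject to the defining relations
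\begin{align*}
\bar t_i(\y)\,\bar t_i(\x)&=\sum_{D\in\Even(\x,\y)\cup\Odd(\x,\y)}\sgn D\cdot\bar t_i(\x_D)\,\bar t_i(\y_D),\\
\bar t_k(\y)\,\bar t_i(\x)&=\sum_{D\in\Even(\x,\y)}\sgn D\cdot\bar t_i(\x_D)\,\bar t_k(\y_D),\qquad k<i.
\end{align*}
The ordered monomials in the $\bar t_i(\x)$ with $\x$ basic form a basis. Thus $\overline{Y^0}$ is the tensor product of $d$ copies of $Y_1(\Om)$, with the multiplication twisted by $R^0$.
\end{theorem}

\begin{proof}
(1) Call $j-i$ the \emph{level} of $t_{ij}(\x)$, and order the generators first by level. The relations \eqref{eq1.D} preserve the total level. We claim that any monomial having a final segment of positive total level is a combination of ordered monomials whose last factor has positive level. We use induction on the degree and then on the number of inversions. For an ordered monomial the claim is clear.

Otherwise, take two adjacent factors $f,f'$ in the wrong order, so that the level of $f$ is at least that of $f'$. Suppose that the positive final segment begins with $f'$. If $f'$ has level at most $0$, we remove it from the segment. If $f'$ has positive level, we add $f$ to the segment. So there is always a positive final segment that does not separate $f$ from $f'$. Apply \eqref{eq1.D} to $ff'$. All resulting monomials still have a positive final segment, and the claim follows.

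(2) Consequently, $J^+$ is spanned by the ordered monomials whose last factor has positive level. In the same way, $J^-$ is spanned by those whose first factor has negative level. An ordered monomial in $Y^0$ either consists of diagonal generators or is of both these kinds. So $Y^0\cap J^+=Y^0\cap J^-$ is a two-sided ideal of $Y^0$, and the ordered monomials in the $\bar t_i(\x)$ form a basis of the quotient.

(3) Put $j=i$ and $l=k$ in \eqref{eq1.D}. For $k=i$ we get the first relation. For $k<i$, the odd terms $t_{ik}(\x_D)t_{ki}(\y_D)$ lie in $J^+$, and we get the second. These relations reduce any monomial to ordered ones, so they are defining.
\end{proof}

\section{Open problems and concluding remarks}\label{sect8}

\subsection{Cancellations for $\Om=\C^L$}
The rule \eqref{eq1.D} is free of cancellations for generic letters, but for $\Om=\C$ it collapses to a divided difference. We do not know a cancellation-free version adapted to the repeated letters of $\C^L$.

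\subsection{Coproducts}
The proof of Theorem \ref{thm1.B}\,(ii) shows that the usual matrix coproduct is not defined on $Y_{d,L}$ for $L\ge2$. It does not exclude a Hopf structure of another kind. Also, we have not compared the coproduct of $A_{0,L}$ with Schedler's coproduct \cite{Sch} for the star-shaped quiver; we expect them to agree after a specialization of parameters.

\subsection{Representations}
As explained in \cite[\S8.2]{Ols}, an irreducible finite-dimensional $Y_{d,L}$-module is determined by an irreducible $\overline{Y^0}$-module. Theorem \ref{thm7.A} gives a presentation of the latter algebra. The classification of the modules that occur remains open.

\end{document}
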